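\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\dvol}{\mathrm{dvol}}
\DeclareMathOperator{\Light}{Light}

\newtheorem*{conj}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{A Short Proof of Suhr's Theorem on Zollfrei Circle Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Suhr's theorem that nontrivial orientable circle bundles over closed orientable surfaces carry Zollfrei Lorentzian metrics. The lightlike geodesics are obtained as periodic orbits of local Killing fields, from one quadratic identity that covers every genus and every nonzero Euler number. The argument extends to a class of Seifert fibrations.
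\end{abstract}
\maketitle

\section{Introduction}

Let\footnote{53C22, 53C50, lightlike geodesics, Zollfrei metrics, Killing fields} $(M,h)$ be a compact pseudo-Riemannian manifold and let $\Light\subseteq TM$ be the manifold of vectors $v\neq 0$ with $h(v,v)=0$. Following Guillemin \cite{guill}, we say that $h$ is {\it Zollfrei} if the orbits of the geodesic flow on $\Light$ are the fibres of a circle fibration. Guillemin's three-dimensional {\it standard examples} are compact quotients of the Lorentzian product of a round $2$-sphere and a line, and he expected that no other topology occurs.

\begin{conj}[\cite{guill}]
A compact $3$-manifold with a Zollfrei metric is diffeomorphic to a standard example.
\end{conj}

Suhr disproved this with the following result.

\begin{theorem}[\cite{suhr}, Theorem 1]\label{T1}
Let $\pi\colon M\to B$ be a nontrivial orientable circle bundle over a closed orientable surface. Then $M$ carries Zollfrei Lorentzian metrics.
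\end{theorem}

The proof in \cite{suhr}, which is the only one we know of, starts from a one-parameter family of stationary metrics. Fermat's principle turns their lightlike geodesics into geodesics of locally defined Finsler metrics, and these are described globally by a magnetic functional on $B$. The lightlike geodesics close up if the extremals are closed and their action satisfies a rationality condition, which is worked out there for $B=S^2$. The circle fibration is then built on the nonzero tangent vectors of $B$ and lifted to $\Light$.

We keep Suhr's family of metrics and replace this analysis. For an explicit sequence of parameters we write down a local Killing field with periodic flow whose squared length has a double zero, see \eqref{square}. Its orbits in the zero set are closed lightlike geodesics, and every lightlike geodesic arises in this way. No variational problem has to be solved, no action is computed, and there are no cases to distinguish. The least period is read off from a coordinate, which gives the fibration.

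The ingredients are classical. That a Killing field has geodesic orbits through the critical points of its squared length is \cite[Chapter VI, Proposition 5.7]{kn}. Flores, Javaloyes and Piccione \cite{fjp} apply this to periodic Killing fields in order to find individual closed geodesics. Locally our metrics are those of the G\"odel-type spacetimes of \cite{rt}, whose light rays are known to project to circles, see \cite{dfs}. Modgil \cite{modgil} obtains a noncompact example with closed light rays by making time periodic in G\"odel's universe. The description of the Zollfrei property by a free circle action appears in \cite[Section 6]{ms}.

Section \ref{S2} contains the whole proof of Theorem \ref{T1}. Section \ref{S3} is a supplement on Seifert fibrations.

\section{Proof}\label{S2}

\subsection{The Connection}\label{S2.1}
We begin, as in \cite{suhr}, with the construction of Boothby and Wang \cite{bw}. Being orientable, $\pi\colon M\to B$ can be given the structure of a principal bundle with group $S^1=\R/2\pi\Z$. Take any connection form $\alpha_0$, i.e.\ an invariant $1$-form with value $1$ on the generator of the action, and write $d\alpha_0=\pi^*\omega$. The Euler number $-\frac1{2\pi}\int_B\omega$ is nonzero because the bundle is nontrivial. Orient $B$ so that $\int_B\omega>0$.

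Choose a Riemannian metric $g$ of constant curvature on $B$, scaled to have area $\int_B\omega$, and call its curvature $K$. Then $\dvol^g-\omega$ has integral zero, so it equals $d\beta$ for some $1$-form $\beta$. The connection form $\alpha:=\alpha_0+\pi^*\beta$ satisfies
$$d\alpha=\pi^*\dvol^g.$$

\subsection{Polar Coordinates}
Fix $\rho>0$ smaller than the injectivity radius of $(B,g)$. On the disc $D_p$ of radius $\rho$ around any $p\in B$ we have, in positively oriented polar coordinates,
$$g=dr^2+f(r)^2d\theta^2,\qquad\text{where}\quad f''=-Kf,\quad f(0)=0,\quad f'(0)=1.$$
Put $u(r):=\int_0^rf$. One integration gives $f'=1-Ku$. Multiplying by $2f=2u'$ and integrating again we get
\begin{equation}\label{fu}
f^2=2u-Ku^2.
\end{equation}

\begin{lemma}\label{L}
There is a trivialization $\pi^{-1}(D_p)\cong D_p\times S^1$, with fibre coordinate $t$, in which $\alpha=dt+u\,d\theta$.
\end{lemma}

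\begin{proof}
The function $u$ is even and analytic with $u(0)=0$. So $u\,d\theta=\frac{u}{r^2}(x\,dy-y\,dx)$, where $x,y$ are normal coordinates, is smooth on all of $D_p$. Its differential is $f\,dr\wedge d\theta=\dvol^g$. In an arbitrary trivialization $\alpha=dt+\sigma$ for a $1$-form $\sigma$ on $D_p$ with $d\sigma=\dvol^g$. Hence $\sigma=u\,d\theta+d\psi$ for a function $\psi$ on $D_p$, and we replace $t$ by $t+\psi$.
\end{proof}

\subsection{The Metric and its Lightlike Geodesics}\label{S2.3}
Let $n>|K|$ be any integer with $\frac1{n+K}<u(\rho)$, and define $r_0\in(0,\rho)$ by $u(r_0)=\frac1{n+K}$. We will show that the Lorentzian metric
$$h:=\frac{2n+K}{n^2}\,\pi^*g-\alpha\otimes\alpha$$
is Zollfrei. Up to a constant factor it is the metric $h_\varphi$ of \cite{suhr} with $\tan^2\varphi=(2n+K)/n^2$.

By a {\it helix} around $p\in B$ we mean a curve $\gamma\colon\R\to M$ given in the coordinates $(r,\theta,t)$ of Lemma \ref{L} by
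$$\gamma(s)=(r_0,\ \theta_0+ns,\ t_0+s).$$
Since $n$ is an integer, $\gamma$ is $2\pi$-periodic, and the last coordinate shows that it is injective on $\R/2\pi\Z$. Along every helix $\alpha(\dot\gamma)$ equals the same constant $c:=1+nu(r_0)>0$.

\begin{prop}\label{P1}
Every helix is an affinely parameterized lightlike geodesic of $h$.
\end{prop}

\begin{proof}
The helices around $p$ are the orbits of $\xi:=n\partial_\theta+\partial_t$ on the torus $\{r=r_0\}$. The coefficients of $h$ depend only on $r$, so $\xi$ is a Killing field. By \eqref{fu} and Lemma \ref{L},
\begin{equation}\label{square}
h(\xi,\xi)=(2n+K)(2u-Ku^2)-(1+nu)^2=-\bigl(1-(n+K)u\bigr)^2.
\end{equation}
Thus both $h(\xi,\xi)$ and its differential vanish at every point of the torus. There $\xi$ is lightlike, and the Killing equation gives
$$2h(\nabla_\xi\xi,Y)=-2h(\nabla_Y\xi,\xi)=-Y\bigl(h(\xi,\xi)\bigr)=0$$
for all vectors $Y$ tangent to $M$, i.e.\ $\nabla_\xi\xi=0$.
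\end{proof}

\begin{prop}\label{P2}
Every $v\in\Light$ with $\alpha(v)=c$ is the initial velocity of a helix.
\end{prop}

\begin{proof}
Let $q\in M$ be the foot point of $v$. As $v$ is lightlike, $\pi_*v\neq0$. Let $w$ be the unit vector in the direction of $\pi_*v$, let $J$ be the rotation by $+\pi/2$ in $TB$, and put $p:=\exp_{\pi(q)}(r_0Jw)$. In polar coordinates around $p$ we have, at the point $\pi(q)$,
$$r=r_0,\qquad \partial_r=-Jw,\qquad \partial_\theta=f(r_0)J\partial_r=f(r_0)w.$$
So there is a helix $\gamma$ around $p$ with $\gamma(0)=q$, and $\pi_*\dot\gamma(0)$ has the same direction as $\pi_*v$. The two projections also have the same length, because $\dot\gamma(0)$ and $v$ are lightlike and $\alpha$ takes the value $c$ on both. A vector in $T_qM$ is determined by its images under $\pi_*$ and $\alpha$. Hence $\dot\gamma(0)=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
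Since $h$ is positive definite on $\ker\alpha$, the function $v\mapsto\alpha(v)$ has no zero on $\Light$. By Proposition \ref{P2}, every $v\in\Light$ has the form $\lambda\dot\gamma(0)$ for a helix $\gamma$ and $\lambda=\alpha(v)/c$. By Proposition \ref{P1}, its orbit under the geodesic flow $\Phi$ is $\Phi(v,s)=\lambda\dot\gamma(\lambda s)$. In particular $\Phi$ is complete on $\Light$ and $\alpha$ is constant along its orbits. Therefore
$$s\cdot v:=\Phi\Bigl(v,\frac{cs}{\alpha(v)}\Bigr)=\lambda\dot\gamma(s)$$
is a smooth action of $\R$ on $\Light$ with the same orbits as $\Phi$, and $s\cdot v=v$ if and only if $s\in2\pi\Z$. We have obtained a free smooth action of the compact group $S^1$. Its orbits are the fibres of a principal circle bundle $\Light\to\Light/S^1$, so $h$ is Zollfrei.
\end{proof}

\section{Seifert fibrations}\label{S3}

Suhr asks at the end of \cite{suhr} whether all Seifert fibrations carry Zollfrei metrics. Since a helix stays over a small disc, our proof gives a partial answer.

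\begin{theorem}\label{T2}
Let $S^1$ act effectively and without fixed points on a closed connected orientable $3$-manifold $M$. If the Euler number is nonzero and the orbifold $B=M/S^1$ has a metric of constant curvature, then $M$ carries Zollfrei Lorentzian metrics.
\end{theorem}

The assumption on $B$ can fail only for a sphere with one or two cone points, see \cite[\S2]{scott}. The theorem applies for instance to the Poincar\'e homology sphere.

\begin{proof}
On a closed connected oriented $2$-orbifold a $2$-form of integral zero is still exact \cite{satake}, so Section \ref{S2.1} provides $g$ and $\alpha$ as before. By the slice theorem, $M$ is covered by finitely many open sets $(D\times S^1)/\Z_a$. Here $D$ is a geodesic disc of curvature $K$, and $j\in\Z_a$ acts by
$$(r,\theta,t)\mapsto(r,\ \theta+2\pi jb/a,\ t+2\pi j/a),\qquad\gcd(a,b)=1.$$
Averaging the function $\psi$ in the proof of Lemma \ref{L} over $\Z_a$, we may assume that $\alpha=dt+u\,d\theta$ in these coordinates. Define $h$, $r_0$ and $c$ as in Section \ref{S2.3}, with $n$ a common multiple of the orders $a$. Take $n$ so large that our open sets still cover $M$ when the radii of the discs are decreased by $3r_0$.

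Let $v\in\Light$ with $\alpha(v)=c$, and lift $v$ to a vector over one of the smaller discs. The proofs of Propositions \ref{P1} and \ref{P2}, with $\rho=2r_0$, show that the lift is the initial velocity of a geodesic helix $\gamma$ in $D\times S^1$ around some $p\in D$. The image of $\gamma$ in $M$ is $2\pi$-periodic. If $s_0$ is any period of this image, then some $j\in\Z_a$ maps $\gamma(s)$ to $\gamma(s+s_0)$ for all $s$.

Suppose $j\neq0$. Then a nontrivial rotation of $D$ preserves the circle of radius $r_0$ around $p$, so $p$ is the centre of $D$. Comparing coordinates gives $s_0\equiv2\pi j/a$ and $ns_0\equiv2\pi jb/a$ modulo $2\pi$. As $a$ divides $n$, it divides $jb$ and hence $j$, a contradiction. So $j=0$ and $s_0\in2\pi\Z$. The action in the proof of Theorem \ref{T1} is therefore again a free circle action.
\end{proof}

The construction needs a connection whose curvature is an area form. It says nothing about Euler number zero, and in particular about the products of $S^1$ with a surface of higher genus, which are singled out in \cite{suhr}.

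\end{document}
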